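\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newenvironment{prf}{\noindent \textbf{Proof:} \ }{\hfill $\Box$\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
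\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\textbf{Drinfeld-Sokolov Hierarchies and Partial Cohomological Field Theories of Central Charge Less Than One}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Witten conjectured \cite{Wi}, and Kontsevich proved \cite{Ko}, that the integrals of $\psi$-classes over $\Mb_{g,k}$ are the Taylor coefficients of the logarithm of a KdV tau function. The KdV hierarchy is the first of the hierarchies that Drinfeld and Sokolov \cite{DS} attach to affine Kac-Moody algebras. For the untwisted algebras of type ADE, the corresponding geometry is the FJRW-theory of a simple singularity. In types BCFG the Givental-Dubrovin-Zhang potential gives the wrong hierarchy \cite{DLZ}. Liu, Ruan and Zhang found that the invariant sector of a finite symmetry gives the right one, and so completed the following theorem.

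\begin{thm}[\cite{FSZ, FJR, FFJMR, LRZ}]\label{known}
Let $\g$ be a simple Lie algebra. If $\g$ is of type ADE, let $\Omega^\g$ be the FJRW-theory mirror to the singularity of that type. If $\g$ is of type $B_n, C_n, F_4, G_2$, let $\Omega^\g$ be the invariant sector of the folding symmetry in the theory of type $D_{n+1}, A_{2n-1}, E_6, D_4$ respectively. Then the total descendant potential of $\Omega^\g$ is the topological tau function of the Drinfeld-Sokolov hierarchy of $\g$.
\end{thm}

An invariant sector is a \emph{partial} cohomological field theory: it need not satisfy the gluing axiom for non-separating nodes. Since \cite{LRZ}, the tau functions in Theorem \ref{known} have been computed effectively \cite{CW, BDY}. The double ramification hierarchy has been extended to partial theories \cite{BDGR}, and the bihamiltonian and tau structures of general invariant sectors have been constructed \cite{LZZ}. Folding has been extended to the automorphisms of affine Dynkin diagrams \cite{LWZZ}. It is pointed out in \cite{LWZZ, LWZ} that the twisted hierarchies, which \cite{LRZ} left open, have no string equation.

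Theorem \ref{known} concerns a given list of theories, each with a given symmetry. In this paper we remove both restrictions.

We call a partial cohomological field theory \emph{simple} if, like the theory of a simple singularity, it is graded with central charge $\hat c<1$ and is generically semisimple (Definition \ref{simple}). Every finite Coxeter group provides such a theory in genus zero. Without the loop axiom, genus zero does not determine the higher genera, and there is no evident reason for a Lie algebra to appear. Our first main result says that one always does, unless the higher genus potentials vanish.

\begin{thm}\label{main1}
Let $\Omega$ be a simple partial cohomological field theory, with genus $g$ descendant potentials $\Fcal^g_\Omega$.
\begin{description}
\item[(A)] Suppose that $\Omega_{1,1}(\one)\ne0$. Then there are a unique simple Lie algebra $\g$, a graded identification of state spaces, and constants $a,b\in\CC^*$ such that
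\[\Fcal^g_\Omega=a\,b^g\,\Fcal^g_{\Omega^\g}\qquad\text{for all } g\ge0.\]
Hence the total descendant potential of $\Omega$ is the topological tau function of the Drinfeld-Sokolov hierarchy of $\g$, for a suitable normalization of the invariant form and of the times.
\item[(B)] Suppose that $\Omega_{1,1}(\one)=0$. Then $\Fcal^g_\Omega=0$ for all $g\ge1$.
\end{description}
\end{thm}

Thus the axioms reproduce the Cartan-Killing classification. Among simple theories, and up to rescaling, the Frobenius manifold of type $B_n$ ($n\ge3$) carries exactly two nonzero higher genus potentials. Those of types $H_3$, $H_4$, $I_2(5)$ and $I_2(m)$ with $m\ge7$ carry none.

Next we consider arbitrary symmetries. We allow them to act on $H^*(\Mb_{g,k})$ through the grading (Definition \ref{sym}). The possibility of a nontrivial action on $H^*(\Mb_{g,k})$ is mentioned in \cite{LRZ} but is not used there.

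\begin{thm}\label{main2}
Let $\Omega$ and $\g$ be as in Theorem \ref{main1}(A), and let $h$ be the Coxeter number. For every group $\Gamma$ of symmetries of $\Omega$, the total descendant potential of the $\Gamma$-invariant sector is a tau function of a Drinfeld-Sokolov hierarchy. More precisely:
\begin{description}
\item[(A)] If $\g$ is not of type $A_{2n}$, then $\Gamma=\Gamma_0\times\ZZ/k\ZZ$, where $\Gamma_0$ is a group of diagram automorphisms and $k$ divides $h+1$. The hierarchy belongs to the untwisted affine algebra of $\g^{\Gamma_0}$.
\item[(B)] If $\g$ is of type $A_{2n}$, then $\Gamma=\ZZ/k\ZZ$, where $k$ divides $4n+4$. The hierarchy belongs to $A_{2n}^{(1)}$ if $k$ divides $2n+2$, and to the twisted algebra $A_{2n}^{(2)}$ otherwise.
\end{description}
All these values of $k$ occur.
\end{thm}

The main theorem of \cite{LRZ} is the case where $\Omega$ is an FJRW-theory and $k=1$. For $k>1$ the marked vertices of the affine Dynkin diagram depend on $k$, and there may be several of them. Part (B) shows that Witten's $(2n+1)$-spin invariants contain a tau function of type $A_{2n}^{(2)}$. This solution lies in no smaller reduction (Proposition \ref{generic}).

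Theorem \ref{known} is an input to the proofs. The main new tool is a reconstruction theorem that holds for any central charge.

\begin{thm}\label{recon}
Let $\Omega$ be a homogeneous partial cohomological field theory in which multiplication by the Euler vector has distinct eigenvalues, and let $e_1,\dots,e_n$ be the primitive idempotents. Then all the classes $\lambda_g\Omega_{g,k}$ are determined by the genus zero theory and by the degree zero parts $c_i$ of the classes $\Omega_{1,1}(e_i)$.
\end{thm}

This is a version for partial theories of Teleman's theorem \cite{Te}. Families with free parameters like the $c_i$ were constructed for F-cohomological field theories in \cite{ABLR}, and their reconstruction on curves of compact type is studied in \cite{BRR}. Our proof works one genus at a time. It does not use the stable cohomology of $\Mcal_g$, and it allows the $c_i$ to vanish, which we need.

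The root system comes from the vanishing, for degree reasons, of one integral in genus two and one in genus three. This use of Givental's formula goes back to \cite{PPZ}; see \cite{Ja} for its behavior near the caustic. The passage from $\lambda_g\Omega_{g,k}$ to descendants uses the localization argument of \cite{LP, BSS}.

We do not claim that the classes $\Omega_{g,k}$ themselves are unique, only their products with $\lambda_g$ and their descendant integrals. Also, no twisted algebra other than $A_{2n}^{(2)}$ appears in Theorem \ref{main2}, and we do not treat the other twisted series.

Section \ref{sec2} contains the definitions. Theorem \ref{recon} is proved in Section \ref{sec3}, and Theorems \ref{main1} and \ref{main2} in Section \ref{sec4}. Section \ref{sec5} gives examples, and shows that neither semisimplicity nor the bound $\hat c<1$ can be dropped.

\section{Partial cohomological field theory with a finite symmetry}\label{sec2}

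\subsection{Partial cohomological field theory}

Let $H$ be a complex vector space of dimension $n$, with a nondegenerate symmetric pairing $\eta$ and a vector $\one$. A \emph{partial cohomological field theory} \cite{LRZ} is a collection of $S_k$-equivariant linear maps
\[\Omega_{g,k}:H^{\otimes k}\to H^{\rm even}(\Mb_{g,k},\CC),\qquad 2g-2+k>0,\]
with two properties. The pullback of $\Omega_{g,k}$ to a separating boundary divisor is the contraction of $\Omega_{g_1,k_1+1}\otimes\Omega_{g_2,k_2+1}$ with $\eta^{-1}$. For the forgetful map $\pi$ we have
\[\Omega_{g,k+1}(a_1,\dots,a_k,\one)=\pi^*\Omega_{g,k}(a_1,\dots,a_k),\qquad \Omega_{0,3}(a_1,a_2,\one)=\eta(a_1,a_2).\]
We write $\Omega^{(d)}$ for the component in $H^{2d}$, and $\deg$ for the operator that multiplies it by $d$. The product $*$ on $H$ is defined by $\eta(a*b,c)=\Omega_{0,3}(a,b,c)$. On the big phase space $H[z]$ we have the formal functions
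\[\Fcal^g_\Omega(t)=\sum_k\frac1{k!}\int_{\Mb_{g,k}}\Omega_{g,k}\bigl(t(\psi_1),\dots,t(\psi_k)\bigr),\qquad
\Dcal_\Omega=\exp\sum_{g\ge0}\hbar^{g-1}\Fcal^g_\Omega .\]

\begin{defn}\label{simple}
The theory $\Omega$ is \emph{simple}, of central charge $\hat c$, if the following conditions hold.
\begin{enumerate}
\item $H$ is graded by non-negative rational numbers, its degree zero part is $\CC\one$, and $\Omega_{g,k}(a_1,\dots,a_k)$ has degree $\hat c(g-1)+\sum|a_i|$ for homogeneous $a_i$.
\item $\hat c<1$.
\item The Frobenius manifold defined by the genus zero theory is generically semisimple.
\end{enumerate}
\end{defn}

The theories $\Omega^\g$ are simple. In a simple theory the pairing has degree $\hat c$, so all degrees in $H$ are less than $1$. For $v\in H$ the sum
\[\Omega^v_{g,k}(a)=\sum_{l\ge0}\frac1{l!}\,\pi_{l*}\Omega_{g,k+l}(a,v,\dots,v)\]
is therefore finite. Here $a=(a_1,\dots,a_k)$, and $\pi_l$ forgets the last $l$ markings. The shifted theory $\Omega^v$ is again a partial cohomological field theory, and
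\begin{equation}\label{vanish}
(\Omega^v_{g,0})^{(g-1)}=0\qquad (g\ge2),
\end{equation}
because all terms of the sum have degree at most $\hat c(g-1)$.

The shifted theory is homogeneous in the following sense. Let $H$ be graded, with $|\one|=0$ and $\eta$ of degree $\hat c$, and let $E\in H$. For fixed $g$ and a sequence of maps $Z_k:H^{\otimes k}\to H^{\rm even}(\Mb_{g,k})$, put
\[(\Ecal Z)_k(a)=\pi_*Z_{k+1}(a,E)+\Bigl(\deg-\hat c(g-1)-\sum|a_i|\Bigr)Z_k(a).\]
A partial theory is \emph{homogeneous} with Euler vector $E$ if $\Ecal\Omega_{g,\bullet}=0$ for all $g$. For $\Omega^v$ this holds with $E=\sum(1-|\phi_\alpha|)v^\alpha\phi_\alpha$, where $\{\phi_\alpha\}$ is a homogeneous basis. We put
\[Ua=E*a,\qquad \mu a=(|a|-\hat c/2)\,a,\]
and call the theory \emph{tame} if $U$ has distinct eigenvalues $u_1,\dots,u_n$. If $\Omega$ is simple, then $\Omega^v$ is tame for generic $v$, and the $u_i$ are the canonical coordinates.

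The genus zero part of a simple theory is known.

\begin{thm}[Hertling \cite{He}, Theorem 5.25 and Section 5.3]\label{hertling}
The Frobenius manifold of a simple theory is the orbit space $\h/W$ of an irreducible finite Coxeter group, with its Saito-Dubrovin structure. This structure is unique up to isomorphism and a constant factor in $\eta$, and it has the following properties.
\begin{enumerate}
\item $|\phi_\alpha|=(m_\alpha-1)/h$ and $\hat c=1-2/h$, where $m_\alpha$ are the exponents and $h$ is the Coxeter number.
\item The intersection form is induced by a $W$-invariant form on $\h$. The discriminant $\{\det U=0\}$ is the image of the mirrors.
\item Let $s,s'$ be simple reflections whose product has order $m\ge3$. Near a generic point of the image of the intersection of their mirrors, there are holomorphic coordinates $(x,y,u_3,\dots,u_n)$ in which the canonical coordinates are
\[u_1=y+x^{m/2},\qquad u_2=y-x^{m/2},\qquad u_3,\ \dots,\ u_n .\]
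The sheets $u_1=0$ and $u_2=0$ are the images of the two mirrors.
\end{enumerate}
\end{thm}

\subsection{Symmetries}

\begin{defn}\label{sym}
A \emph{symmetry} of a simple theory is a pair $(\sigma,\omega)\in GL(H)\times\CC^*$ such that $\sigma$ preserves the grading and the unit, and
\[\Omega_{g,k}(\sigma a_1,\dots,\sigma a_k)=\omega^{\deg+3-3g}\,\Omega_{g,k}(a_1,\dots,a_k).\]
It acts on the big phase space by $t(z)\mapsto\omega^{-1}\sigma\,t(\omega z)$. For a group $\Gamma$ of symmetries, the total descendant potential of the \emph{$\Gamma$-invariant sector} is the restriction of $\Dcal_\Omega$ to $H[z]^\Gamma$.
\end{defn}

Since $\dim\Mb_{g,k}=3g-3+k$, a symmetry preserves each $\Fcal^g_\Omega$. It also fixes the dilaton vector $\one z$. The symmetries of \cite{LRZ} are those with $\omega=1$.

\begin{exa}
For $\zeta\in\CC^*$ put $\sigma_\zeta\phi_\alpha=\zeta^{m_\alpha-1}\phi_\alpha$. The degree axiom gives
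\begin{equation}\label{scal}
\Omega_{g,k}(\sigma_\zeta a)=(\zeta^h)^{\deg+3-3g}\,\zeta^{(2h+2)(g-1)}\,\Omega_{g,k}(a).
\end{equation}
So $(\sigma_\zeta,\zeta^h)$ is a symmetry whenever $\zeta^{2h+2}=1$. It multiplies $\phi_\alpha z^p$ by $\zeta^{j-h-1}$, where $j=m_\alpha+ph$.
\end{exa}

\section{Reconstruction of a partial cohomological field theory}\label{sec3}

In Sections \ref{sec31}--\ref{sec33}, $\Omega$ is a tame homogeneous partial theory. We put
\[\eta_i=\eta(e_i,e_i),\qquad c_i=\Omega^{(0)}_{1,1}(e_i),\]
and call the $c_i$ the \emph{weights} of $\Omega$. Restricting to a rational curve with $g$ elliptic tails, we find
\begin{equation}\label{tft}
\Omega^{(0)}_{g,k}(e_i,\dots,e_i)=c_i^g\eta_i^{1-g}\qquad(k\ge1),
\end{equation}
while $\Omega^{(0)}_{g,k}$ vanishes when two different idempotents are inserted. The loop axiom would force $c_i=1$.

\subsection{A theory with prescribed weights}\label{sec31}

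There is a unique series $R(z)=1+R_1z+R_2z^2+\cdots$ of endomorphisms of $H$ such that
\begin{equation}\label{Rrec}
[R_{l+1},U]=(l+\mu)R_l\qquad(l\ge0).
\end{equation}
For any $c\in\CC^n$ we define $\Omega[c]$ by Givental's formula, in the conventions of \cite{PPZ}. It is a sum over stable graphs with vertices colored by $1,\dots,n$, each divided by the order of its automorphism group. The factors are as follows.
\begin{itemize}
\item A vertex of genus $g$ and color $i$ carries $c_i^g\eta_i^{1-g}\exp(\sum_l s_{i,l}\kappa_l)$, where $\exp(-\sum_l s_{i,l}z^l)$ is the coefficient of $e_i$ in $R^{-1}(z)\one$.
\item A leg with insertion $a$, at a vertex of color $i$, carries the coefficient of $e_i$ in $R^{-1}(\psi)a$.
\item An edge between the colors $i$ and $j$ carries the coefficient of $e_i\otimes e_j$ in
\[\frac{\eta^{-1}-\bigl(R^{-1}(\psi)\otimes R^{-1}(\psi')\bigr)\eta^{-1}}{\psi+\psi'}.\]
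\end{itemize}
We use the following standard fact. For a semisimple Frobenius algebra, a symplectic series $R$ and $c=(1,\dots,1)$, this formula defines a cohomological field theory with unit \cite{PPZ}. That theory is homogeneous if \eqref{Rrec} holds \cite[Section 8]{Te}; for this the eigenvalues of $U$ need not be distinct.

\begin{lem}\label{model}
For every $c\in\CC^n$, $\Omega[c]$ is a homogeneous partial cohomological field theory with the same genus zero part as $\Omega$. All its formal shifts have weights $c$.
\end{lem}

\begin{prf}
First let the $c_i$ be positive integers. Let $H'$ be the semisimple Frobenius algebra with idempotents $e_{i,l}$, $1\le l\le c_i$, of square length $\eta_i/c_i$. Setting $e_i=\sum_le_{i,l}$ identifies $H$ with the invariants of $\prod S_{c_i}$ in $H'$. Extend $\mu$ by $0$ and $R$ by $1$ on $H^\perp$. Multiplication by $E$ preserves $H^\perp$, so \eqref{Rrec} holds on $H'$.

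Givental's formula on $H'$ therefore gives a homogeneous cohomological field theory with symmetry group $\prod S_{c_i}$. Its invariant sector is a partial theory \cite[Section 2.2]{LRZ}. This sector is $\Omega[c]$, because the edge terms lie in $H\otimes H$ and $c_i(\eta_i/c_i)^{1-g}=c_i^g\eta_i^{1-g}$. After a formal shift along $H$, the $i$-th weight is the trace of an idempotent acting on $H'$, so it is still $c_i$.

All these statements are polynomial identities in $c$. Hence they hold for every $c$.

Finally, a Frobenius manifold near a tame point is determined by $(\eta,U,\mu,\one)$ at that point \cite[Lecture 3]{Du}, and it determines the genus zero classes \cite{KM}.
\end{prf}

\subsection{Curves with rational tails}

Fix $g\ge1$. For $S\subset\{1,\dots,k\}$ with $|S|\ge2$, let
\[\rho_S:\Mb_{g,k-|S|+1}\times\Mb_{0,|S|+1}\to\Mb_{g,k}\]
attach a rational tail carrying the markings in $S$. Let $P_k\subset H^*(\Mb_{g,k})$ be the ideal of classes that pull back to zero under the gluing maps of all the \emph{other} boundary divisors. The complement of those divisors is the space $\Mcal^{rt}_{g,k}$ of curves with a smooth component of genus $g$.

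\begin{lem}\label{tails}
Let $Z_k:H^{\otimes k}\to P_k\cap H^q(\Mb_{g,k})$, $k\ge1$, be $S_k$-equivariant maps, with $q$ independent of $k$. Suppose that
\[Z_{k+1}(a,\one)=\pi^*Z_k(a),\qquad
\rho_S^*Z_k(a)=Z_{k-|S|+1}\Bigl(\prod_{i\in S}a_i,(a_i)_{i\notin S}\Bigr)\otimes1 .\]
Then $Z_k(e_{i_1},\dots,e_{i_k})=0$ unless $i_1=\dots=i_k$, and
\[Z_{k+1}(e_i,\dots,e_i)=\pi^*Z_k(e_i,\dots,e_i).\]
In particular $\pi_*Z_{k+1}=0$.
\end{lem}

\begin{prf}
The second assertion follows from the first, since $\one=\sum e_j$. So suppose that $i_1\ne i_2$. Replace each of the first two insertions by $q+2$ copies of itself, and call the resulting class $Z\in H^q(\Mb_{g,N})$. The original class is a restriction of $Z$ along two rational tails, so it is enough to show that $Z=0$. We can choose disjoint pairs of markings $S_1,\dots,S_{q+1}$, each carrying $e_{i_1}$ and $e_{i_2}$, with at least one marking left over. Then $\rho_{S_l}^*Z=0$ for all $l$.

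\emph{Step 1.} For a smooth Deligne-Mumford stack $X$, write $P^q(X)=\mathrm{gr}^W_qH^q_c(X)$. This is contravariant for proper maps, and pullback along a proper birational map is injective. If $X$ is the complement of a normal crossing divisor in a smooth proper $\overline X$, then $P^q(X)$ is the kernel of the pullback from $H^q(\overline X)$ to the normalization of the divisor \cite[Section 8.2]{De}. Hence $Z\in P^q(\Mcal^{rt}_{g,N})$.

\emph{Step 2.} Let $C_N$ be the moduli space of smooth curves of genus $g$ with $N$ points that may coincide. The contraction $\Mcal^{rt}_{g,N}\to C_N$ is the relative Fulton-MacPherson space. It is obtained by blowing up the proper transforms of the diagonals $\Delta_S$, $|S|\ge3$, in order of decreasing $|S|$ \cite{FM, Li}.

Consider the step indexed by $S$, with center $Y_S$. The normal bundle of $Y_S$ is a sum of copies of one line bundle, so the exceptional divisor is $Y_S\times\PP^{|S|-2}$. The map to it from $\Mcal^{rt}_{g,N-|S|+1}\times\Mb_{0,|S|+1}$ is a product of two proper birational maps.

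We undo the blow-ups one at a time. Suppose that $Z$ has descended to the space obtained at the step $S$. Since $\rho_S^*Z$ has the form $(\,\cdot\,)\otimes1$, the restriction of the descended class to $Y_S\times\PP^{|S|-2}$ is pulled back from $Y_S$. By the blow-up formula the class descends one step further. In the end $Z$ is the pullback of a class $\bar Z\in P^q(C_N)$. Since $\rho_{S_l}^*Z=0$, the class $\bar Z$ vanishes on every $\Delta_{S_l}$.

\emph{Step 3.} Let $f_l:C_N\to C_N$ move the second point of $S_l$ onto the first. These maps are proper, idempotent and pairwise commuting, and $f_l^*\bar Z=0$. So $\bar Z$ is fixed by the idempotent operator
\[\Pi=\prod_{l=1}^{q+1}(1-f_l^*).\]
The $f_l$ preserve the fibers of the smooth proper map $C_N\to\Mcal_{g,1}$ that remembers a leftover marking. On the cohomology of a fiber $C^{N-1}$, the operator $1-f_l^*$ acts on the $l$-th K\"unneth factor $H^*(C\times C)$ and kills its $H^0$. Hence $\Pi$ kills the cohomology of the fiber in degrees $\le q$. By the Leray spectral sequence, $\Pi$ is nilpotent on $H^q_c(C_N)$. Being idempotent, it is zero there. Thus $\bar Z=0$.
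\end{prf}

\subsection{Proof of the reconstruction theorem}\label{sec33}

Theorem \ref{recon} follows from a more precise statement.

\begin{thm}\label{recon2}
If $\Omega$ is tame and homogeneous with weights $c$, then $\lambda_g\Omega_{g,k}=\lambda_g\Omega[c]_{g,k}$ for all $g$ and $k$.
\end{thm}

\begin{prf}
The case $g=0$ is contained in Lemma \ref{model}. Let $g\ge1$, and assume the result in lower genus. Since $\pi^*$ is injective, we may take $k\ge1$.

Call a sequence of equivariant maps $H^{\otimes k}\to P_k$ \emph{admissible} if it satisfies the unit axiom and the gluing axiom for every $\rho_S$, with $\Omega_{0,|S|+1}$ on the rational tail. Admissible sequences form a vector space. If an admissible sequence vanishes below a certain degree, then its component in that degree satisfies the hypotheses of Lemma \ref{tails}.

Put $\delta_k=\lambda_g(\Omega_{g,k}-\Omega[c]_{g,k})$. The class $\lambda_g$ vanishes on the non-separating divisor and restricts to $\lambda_{g_1}\otimes\lambda_{g_2}$ on a separating one. By the induction hypothesis $\delta$ is therefore admissible. Homogeneity gives $\Ecal\delta=g\,\delta$.

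Suppose that $\delta\ne0$, and let $Z=\delta^{(g+d)}$ be its lowest nonzero component, the minimum being taken over all $k$. By \eqref{tft} we have $d\ge1$. Put $z_{i,k}=Z_k(e_i,\dots,e_i)$. By Lemma \ref{tails} and its hypotheses, these symmetric classes satisfy
\[z_{i,k+1}=\pi^*z_{i,k},\qquad \rho_S^*z_{i,k}=z_{i,k-|S|+1}\otimes1 .\]
Let $G_{i,k}=\eta_i^{g-1}\Omega[c']_{g,k}$, where $c'$ is the $i$-th coordinate vector. The degree zero part of $G_{i,k}$ equals $1$ on $(e_i,\dots,e_i)$ and $0$ on every other tuple of idempotents. The sequence $z_iG_i$ is admissible. By Lemma \ref{model} and the projection formula, $\Ecal(z_iG_i)=(g+d)\,z_iG_i$.

Now $\delta'=\delta-\sum_iz_iG_i$ is admissible, and it vanishes in degrees $\le g+d$. Lemma \ref{tails} applies to its next component and gives $\pi_*\delta'^{(g+d+1)}=0$. Hence $\Ecal\delta'$ vanishes in degree $g+d$. On the other hand,
\[\Ecal\delta'=g\,\delta-(g+d)\sum_iz_iG_i\]
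has the component $-d\,Z\ne0$ in that degree. This is a contradiction.
\end{prf}

\subsection{The descendant potential}

Here we use the bound $\hat c<1$. The relation that we need is a weak form of those conjectured in \cite{BGR} and proved in \cite{BLS, BSS}. We include the localization argument, which follows \cite{LP, BSS}.

\begin{pro}\label{desc}
Let $\Omega$ and $\Omega'$ be simple theories on the same graded space, with $\lambda_g\Omega_{g,k}=\lambda_g\Omega'_{g,k}$ for all $g\ge0$ and all $k$. Then $\Dcal_\Omega=\Dcal_{\Omega'}$.
\end{pro}

\begin{prf}
We compare the integrals $\int\Omega_{g,k}(a)\prod\psi_i^{p_i}$ by induction on $2g-2+k$. They agree for $g=0$, and for $k=0$ they vanish for degree reasons. Let $g,k\ge1$. The integral can be nonzero only if
\[\sum p_i=(3-\hat c)(g-1)+\sum(1-|a_i|)>2g-2 .\]
Let $I\subset H^*(\Mb_{g,k})$ be spanned by two kinds of classes. The first kind are the multiples of $\lambda_g$. The second kind are pushed forward from the stratum of a star-shaped tree with at least one edge. They consist of a $\psi$-monomial at the center and a multiple of $\prod_w\lambda_{g(w)}$ on the product over the other vertices $w$. By hypothesis and induction, $\Omega_{g,k}(a)$ and $\Omega'_{g,k}(a)$ pair equally with $I$. So it suffices to show that $I$ contains every $\psi$-monomial of degree $D\ge2g-1$.

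Let $d_1,\dots,d_k$ be positive integers with sum $d$. The space of genus $g$ stable maps $f$ to $\PP^1$, relative to $\infty$ with these ramification orders, has virtual dimension $2g-2+k+d$. It carries the vector bundle $B$ with fibers $H^1(C,f^*\Ocal(-1))$, of rank $g-1+d$. Let $\CC^*$ act with tangent weight $u$ at $0$, and act on $\Ocal(-1)$ with weight $-u$ at $0$ and weight $0$ at $\infty$. Cap the virtual class with the equivariant Euler class of $B$, and push forward to $\Mb_{g,k}$. The result is a polynomial in $u$ of total degree $2g-2$, so its component in $H^{2D}(\Mb_{g,k})$ vanishes.

We compute it by virtual localization \cite{GV}. A connected component in the rubber over $\infty$, of genus $g'$ and meeting $j$ edges, contributes $0^{j-1}(-1)^{g'}\lambda_{g'}$ to the Euler class of $B$. So only graphs with $j=1$ everywhere contribute, and they have a single vertex over $0$. If that vertex is stable, its two Hodge factors cancel by Mumford's relation, and only $\psi$-classes remain.

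The locus without rubber contributes a nonzero constant times a power of $u$ times $\prod(1-d_i\psi_i/u)^{-1}$. Every other locus has a stable component in the rubber. It contributes a class of the second kind if the vertex over $0$ is stable, and of the first kind if it is not. Hence
\[\sum_{p_1+\dots+p_k=D}\ \prod_i(d_i\psi_i)^{p_i}\in I\]
for all positive integers $d_i$. Each monomial therefore lies in $I$.
\end{prf}

\section{Proof of the Main Theorems}\label{sec4}

By Section \ref{sec3}, the potential of a simple theory is determined by its Frobenius manifold and its weights. After recalling the hierarchies, we show that \eqref{vanish} forces the weights to be proportional to the squared lengths of a system of coroots. Then we determine all symmetries and the reductions that they define.

\subsection{Review of Drinfeld-Sokolov hierarchies}\label{sec41}

Let $\fk=\bigoplus\fk_j$ be a simple Lie algebra graded by $\ZZ/k\ZZ$, and let $\fL$ be the completion in $\lambda^{-1}$ of $\bigoplus_{j\in\ZZ}\lambda^j\fk_{j\bmod k}$. This is an affine Kac-Moody algebra without its center and derivation \cite[Chapter 8]{Kac}. Choose Chevalley generators $E_i$ that are homogeneous in $\lambda$, of degrees $s_i\ge0$. The vertices with $s_i>0$ are the \emph{marked} ones. The principal gradation gives each $E_i$ degree one. The centralizer $\s$ of $\Lambda=\sum E_i$ has a basis $\Lambda_j$ indexed by the exponents, with $\Lambda_1=\Lambda$. We denote by $(\ )_+$ and $(\ )_-$ the parts of non-negative and negative degree in $\lambda$.

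A solution of the Drinfeld-Sokolov hierarchy is given by a dressing operator $\Theta=e^{V(t)}$, with $V\in\fL_-$, that satisfies
\begin{equation}\label{dress}
\frac{\p\Theta}{\p t_j}\,\Theta^{-1}=(\Theta\Lambda_j\Theta^{-1})_-,\qquad j>0;
\end{equation}
see \cite[Theorem 1.1]{LWZ}. It is determined by $\Theta(0)$. The Lax operator is $\Lcal=\p_{t_1}+(\Theta\Lambda\Theta^{-1})_+$. One marked vertex gives the hierarchies of KdV type of \cite{DS}, and marking all the vertices gives the modified ones. The tau function is defined by
\begin{equation}\label{tau}
\frac{\p\log\tau}{\p t_j}=-\res\,(\Theta^{-1}\p_\lambda\Theta\mid\Lambda_j),
\end{equation}
where $\res$ is the coefficient of $\lambda^{-1}$ and $(\ \mid\ )$ is a nonzero invariant form on $\fk$ \cite{HM, Wu, LWZ}. Rescaling the form raises $\tau$ to a power.

Now let $\fL=\g((\lambda^{-1}))$, with the zeroth vertex marked. The principal gradation is given by $\mathsf d=h\lambda\p_\lambda+\ad\rho$, where $\rho$ is half the sum of the positive coroots. The topological solution is the one selected by the string equation. By \cite[Section 3]{CW}, its initial value $\Theta_0\in\exp\fL_-$ is the unique solution of
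\begin{equation}\label{string}
\Theta_0\Bigl(\p_\lambda+\frac{\rho}{h\lambda}+\kappa\Lambda\Bigr)\Theta_0^{-1}=\p_\lambda+\kappa\Lambda ,
\end{equation}
where $\kappa\ne0$ is a normalization constant.

In Theorem \ref{known}, the vector $\phi_\alpha z^p$ corresponds to a nonzero multiple of $\Lambda_{m_\alpha+ph}$. By \eqref{scal}, a change of $\hbar$ amounts to a rescaling of the times, so we may set $\hbar=1$. If $\g$ is not of type $A_{2n}$, the group $\Out(\g)$ of diagram automorphisms fixes $\Lambda$ and $\rho$. Its action on $H=\h/W$ then preserves $\one$ and $\eta$, and it agrees with its action on the $\Lambda_j$ \cite[Sections 4.2 and 4.3]{LRZ}.

\subsection{The constraints in genus two and three}

Let $\Omega$ be simple, with Coxeter group $W$. We have $\int\lambda_1\Omega^v_{1,1}(e_i)=c_i/24$. So Theorem \ref{recon2} and Lemma \ref{model} show that the weights of $\Omega^v$ are locally constant on the set of tame points $v$.

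The weights form a function on a dense Zariski open subset of
\[\{(v,u)\mid\det(U(v)-u)=0\}.\]
The map $(v,u)\mapsto(v-u\one,u)$ identifies this variety with the product of the discriminant and a line. Its irreducible components therefore correspond to the conjugacy classes of reflections, and the weights define a class function $s\mapsto c_s$ on the reflections of $W$.

We shall use the $\lambda_g$-theorem \cite{FP}:
\begin{equation}\label{lg}
\int_{\Mb_{g,k}}\lambda_g\prod\psi_i^{p_i}=\binom{2g-3+k}{p_1,\dots,p_k}b_g,\qquad
b_1=\frac1{24},\quad b_2=\frac7{5760},\quad b_3=\frac{31}{967680}.
\end{equation}
Only trees contribute to $\lambda_g\Omega[c]$.

\begin{pro}\label{genus2}
If $s,s'$ are simple reflections whose product has order $m\ge3$, then
\begin{equation}\label{quad}
(m+12)(c_s^2+c_{s'}^2)=10\,m\,c_sc_{s'} .
\end{equation}
\end{pro}

\begin{prf}
Write $R_1e_j=\sum_ir_{ij}e_i$. In the frame $e_i=\p/\p u_i$, the off-diagonal entries of $\mu$ are $\mu_{ij}=\frac12(u_j-u_i)\,\p\log\eta_i/\p u_j$ \cite[Lecture 3]{Du}. So \eqref{Rrec} gives
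\begin{equation}\label{rij}
r_{ij}=\frac12\frac{\p\log\eta_i}{\p u_j}\quad(i\ne j),\qquad
r_{ii}=\sum_{j\ne i}(u_i-u_j)r_{ij}r_{ji},\qquad \eta_ir_{ij}=\eta_jr_{ji}.
\end{equation}
Two trees contribute to $\int\lambda_2\Omega[c]_{2,0}$. The single vertex has the integral $\int\lambda_2\kappa_1=7/5760$. The tree with two vertices of genus one has $b_1^2/2=5/5760$. By \eqref{vanish} and Theorem \ref{recon2}, at every tame point
\begin{equation}\label{g2}
7\sum_{i,j}\frac{c_i^2}{\eta_i}\,r_{ij}+5\sum_{i,j}\frac{c_ic_j}{\eta_j}\,r_{ij}=0 .
\end{equation}

We let $x\to0$ in the coordinates of Theorem \ref{hertling}(3). There
\[e_{1,2}=\tfrac12\p_y\pm\tfrac1m\,x^{1-m/2}\p_x,\qquad \eta_{1,2}=\eta(\one,e_{1,2})=\pm x^{1-m/2}A+A',\]
with $A$ and $A'$ holomorphic. At $x=0$ we have $\p_x*\p_x=0$, so the nondegeneracy of $\eta$ gives $A\ne0$. For $j\ge3$, the function $\eta_j$ is holomorphic and nonzero. Put $\nu=(m-2)/2m$. From \eqref{rij} we get $r_{ij}=O(1)$ and $r_{ji}=O(x^{1-m/2})$ for $i\le2<j$, and then
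\[\begin{pmatrix}r_{11}&r_{12}\\ r_{21}&r_{22}\end{pmatrix}
=\frac1{u_1-u_2}\left[\begin{pmatrix}-\nu^2&\nu\\-\nu&\nu^2\end{pmatrix}+o(1)\right].\]

The terms of \eqref{g2} that involve an index $j\ge3$ have a bounded sum. Indeed, $r_{ij}/\eta_j=r_{ji}/\eta_i$ and $r_{ij}/\eta_i$ are bounded for $i\ne j$. The sum $\sum_{i\ne j}r_{ji}$ is the derivative of $\frac12\log\eta_j$ along the holomorphic vector field $\one-e_j$. Finally,
\[r_{jj}=\tfrac14\,\eta_j\ \eta\bigl((u_j-U)w,w\bigr),\qquad w=\operatorname{grad}\log\eta_j,\]
is holomorphic.

The terms with $i,j\le2$ add up to
\[\frac{\nu\bigl[(7-12\nu)(c_1^2+c_2^2)-10c_1c_2\bigr]+o(1)}{\eta_1(u_1-u_2)},\]
and the denominator is asymptotic to $2Ax$. Hence the bracket vanishes. Since $7-12\nu=(m+12)/m$, this is \eqref{quad}.
\end{prf}

For even $m$ the reflections $s$ and $s'$ are not conjugate, and \eqref{quad} has nonzero solutions for every $m$. We need a second constraint.

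\begin{pro}\label{genus3}
If $W=I_2(m)$ and the weights are not both zero, then $m\in\{3,4,6\}$.
\end{pro}

\begin{prf}
Denote the weights by $p,q$, and put $\nu=\hat c/2=(m-2)/2m$. By \eqref{quad} we have $pq(p+q)\ne0$ and
\begin{equation}\label{cubes}
p^3+q^3=\frac{3+12\nu}{7-12\nu}\,pq(p+q).
\end{equation}
By \eqref{vanish} and Theorem \ref{recon2}, the integral $J=\int_{\Mb_3}\lambda_3\kappa_1\Omega[c]_{3,0}$ vanishes. We compute it.

Since $\eta(\one,\one)=0$, we have $\eta_2=-\eta_1$. We may assume that $\eta_1=1$ and $u_1-u_2=1$, because this changes $J$ only by a nonzero factor. Then $\mu e_1=-\nu e_2$ and $\mu e_2=-\nu e_1$, and \eqref{Rrec} gives
\[R_1=\begin{pmatrix}-\nu^2&\nu\\-\nu&\nu^2\end{pmatrix},\qquad
R_2=(\nu^2-1)\begin{pmatrix}\nu^2/2&\nu\\ \nu&\nu^2/2\end{pmatrix}.\]
Label the two colors by $\ve=\pm1$, with $c_+=p$ and $c_-=q$. Put $\alpha=\nu(1-\nu)$ and $\beta=1-\nu^2$. Up to terms that do not contribute to $J$, the factors of Section \ref{sec31} are
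\[\begin{array}{ll}
\text{vertex of genus $g$:}& c_\ve^g\,\ve^{g-1}\exp(\ve\alpha\kappa_1-\alpha\kappa_2),\\[2pt]
\text{edge, equal colors:}& -\nu^2\bigl(1-\tfrac12\beta\,\ve(\psi+\psi')\bigr),\\[2pt]
\text{edge, different colors:}& -\nu\bigl(1-\beta(\ve\psi+\ve'\psi')\bigr).
\end{array}\]
Formula \eqref{lg} gives the following integrals against $\lambda_g$:
\[\begin{array}{ll}
\Mb_3:& \kappa_1\kappa_2\mapsto(10-1)b_3=9b_3,\qquad \kappa_1^3\mapsto(90-27-2)b_3=61b_3,\\[2pt]
\Mb_{2,1}:& \kappa_1\psi\mapsto3b_2,\qquad \kappa_1^2\mapsto(6-1)b_2=5b_2,\\[2pt]
\Mb_{1,2}:& \kappa_1\mapsto b_1 .
\end{array}\]
Note that $967680\,(b_3,\ b_1b_2,\ b_1^3/2)=(31,49,35)$. There are three trees with at most two edges, and their vertices have genera $(3)$, $(2,1)$ and $(1,1,1)$. Their contributions to $967680\,J$ are
\begin{align*}
&31\bigl(\tfrac{61}2\alpha^2-9\alpha\bigr)(p^3+q^3),\\
&-49\Bigl[\nu^2\bigl(5\alpha-\tfrac32\beta\bigr)(p^3+q^3)+\nu(5\alpha-3\beta)\,pq(p+q)\Bigr],\\
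&35\Bigl[\nu^4(p^3+q^3)+(2\nu^3+\nu^2)\,pq(p+q)\Bigr].
\end{align*}
Adding them, we obtain
\begin{multline}\label{J}
\frac{967680\,J}{\nu}=(1152\nu^3-2136\nu^2+1298\nu-279)(p^3+q^3)\\
+(168\nu^2-210\nu+147)\,pq(p+q).
\end{multline}
By \eqref{cubes}, the right-hand side equals
\[\frac{192\,pq(p+q)}{7-12\nu}\,(1-\nu)(1-3\nu)(1-4\nu)(1-6\nu).\]
Since $0<\nu<\frac12$, we get $\nu\in\{\frac16,\frac14,\frac13\}$, that is, $m\in\{3,4,6\}$.
\end{prf}

\subsection{Proof of Theorem \ref{main1}}

The Coxeter diagram is connected. So by \eqref{quad}, either all the weights vanish or none does.

Suppose that they all vanish. Let $\Omega'$ agree with $\Omega$ in genus zero and be zero in positive genus. It is a simple theory with the same weights. Theorem \ref{recon2} gives $\lambda_g\Omega^v=\lambda_g\Omega'^v$ for generic $v$. Both sides are polynomial in $v$, so this holds at $v=0$. By Proposition \ref{desc}, $\Fcal^g_\Omega=0$ for $g\ge1$.

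Suppose that no weight vanishes, and consider an edge of the diagram with label $m$. If $m$ is odd, its two reflections are conjugate, and \eqref{quad} forces $m=3$. A label $m\ge6$ occurs only in rank two, where Proposition \ref{genus3} forces $m=6$. For $m=3,4,6$, equation \eqref{quad} says that
\[c_s/c_{s'}=1,\qquad 2^{\pm1},\qquad 3^{\pm1}\]
respectively. Hence $W$ is the Weyl group of a simple Lie algebra $\g$ for which $c_s$ is proportional to the squared length of the coroot of $s$.

The theory $\Omega^\g$ has the same Coxeter group, and its weights are positive integers. We claim that the two Frobenius manifolds can be identified, up to a factor in the metric, so that the weights become proportional.
\begin{itemize}
\item In the simply laced case all weights are equal.
\item For $W=B_n$ with $n\ge3$ there are two possible ratios. The theories of types $B_n$ and $C_n$ have weights $(1,\dots,1,2)$ and $(2,\dots,2,1)$ \cite[Section 4.2]{LRZ}, so they realize both.
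\item For $B_2$, $F_4$ and $G_2$, the symmetry of the Coxeter diagram exchanges the two ratios. By the uniqueness in Theorem \ref{hertling}, we may change the identification by this symmetry.
\end{itemize}

The classes $a\,b^g\,\Omega^\g_{g,k}$ form a simple theory whose metric is multiplied by $a$ and whose weights are multiplied by $ab$. Choose $a$ and $b$ so that its genus zero part and its weights are those of $\Omega$. As above, Theorem \ref{recon2} and Proposition \ref{desc} give $\Fcal^g_\Omega=ab^g\Fcal^g_{\Omega^\g}$. Equivalently,
\[\Dcal_\Omega(\hbar)=\Dcal_{\Omega^\g}(b\hbar)^{ab}.\]
By Theorem \ref{known} and Section \ref{sec41}, this is the topological tau function of $\g$. The algebra $\g$ is unique, since $\Fcal^0$ determines $W$ and $\Fcal^1$ distinguishes $B_n$ from $C_n$ \cite[Section 4.2]{LRZ}.

Finally, $\Omega_{1,1}(\one)=\sum_ic_i$. In the second case all ratios $c_i/c_j$ are positive, so this number is nonzero. The two cases are therefore (B) and (A). \hfill$\Box$

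\begin{rem}
If the degree zero part of $H$ is allowed to have dimension greater than one, Hertling's theorem gives a product of orbit spaces. Then $\Omega[c]$ is a direct sum. The two integrals used above become sums of functions of separate variables, each homogeneous of negative degree, so each summand vanishes. The same proof shows that $\Dcal_\Omega$ is a product of potentials of types (A) and (B).
\end{rem}

\subsection{The $\Gamma$-reduction theorem}

Let $\Omega$ and $\g$ be as in Theorem \ref{main1}(A). Recall that $h$ is odd exactly in type $A_{2n}$.

\begin{lem}\label{allsym}
If $h$ is even, every symmetry of $\Omega$ has the form $(\sigma_\zeta\theta,\zeta^h)$, with $\zeta^{h+1}=1$ and $\theta\in\Out(\g)$. If $h$ is odd, every symmetry has the form $(\sigma_\zeta,\zeta^h)$, with $\zeta^{2h+2}=1$.
\end{lem}

\begin{prf}
Given a symmetry $(\sigma,\omega)$, choose $\zeta$ with $\zeta^h=\omega$, and put $\sigma'=\sigma\sigma_\zeta^{-1}$. By \eqref{scal}, $\sigma'$ multiplies $\Omega_{g,k}$ by $\zeta^{(2h+2)(1-g)}$. As a map of $\h/W$, it therefore preserves the product, the Euler field and the weights. It multiplies the intersection form by a constant.

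Away from the discriminant, a local lift of $\sigma'$ to $\h$ is a similarity that commutes with dilations. It is thus linear, and it normalizes $W$. Modulo $W$, such a map is a scalar times an automorphism $\theta$ of the Coxeter diagram. Since the weights are preserved, $\theta\in\Out(\g)$. In type $A_{2n}$ the nontrivial $\theta$ equals $-1$ modulo $W$, so there we may take $\theta=1$.

A scalar $\xi$ multiplies $\phi_\alpha$ by $\xi^{h+1-m_\alpha}$. Since $\one$ is fixed, we have $\xi^h=1$, and the scalar can be absorbed in the choice of $\zeta$. Then $\sigma'=\theta$ preserves $\eta$, so $\zeta^{2h+2}=1$. If $h$ is even, $\sigma_{-1}$ is the action of $-w_0\in\Out(\g)$, where $w_0$ is the longest element of $W$. We may then change the sign of $\zeta$ to get $\zeta^{h+1}=1$.
\end{prf}

For even $h$ the numbers $h+1$ and $|\Out(\g)|$ are coprime. So every group $\Gamma$ of symmetries has the form stated in Theorem \ref{main2}. By \eqref{scal}, all the stated values of $k$ occur.

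We let $\Gamma$ act on $\fL=\g((\lambda^{-1}))$. A symmetry with $\zeta^{h+1}=1$ acts by $\gamma=\theta\circ\zeta^{\mathsf d}$. In type $A_{2n}$ we take
\[\Lambda=\sum_{i<h}E_{i,i+1}+\lambda E_{h,1},\qquad \Lambda_j=\Lambda^j,\]
and let $\varsigma$ be minus the transposition in the antidiagonal. This outer involution fixes $\rho$ and changes the sign of every $\Lambda_j$. A symmetry with $\zeta^{h+1}=-1$ acts by $\gamma=\varsigma\circ\zeta^{\mathsf d}$. In all cases $\gamma$ acts on the $\Lambda_j$, $j>0$, as the symmetry acts on $H[z]$.

Put $r=2$ if $\Gamma$ contains a symmetry with $\zeta^{h+1}=-1$, and $r=1$ otherwise. Put $\fk=\g^{\Gamma_0}$, where $\Gamma_0=1$ in type $A_{2n}$. This is a simple Lie algebra with Coxeter number $h$. For $r=1$ the fixed algebra below is a winding subalgebra in the sense of \cite{KW}.

\begin{lem}\label{fixed}
$\fL^\Gamma$ is the untwisted affine algebra of $\fk$ if $r=1$, and it is of type $A_{2n}^{(2)}$ if $r=2$. It has Chevalley generators as in Section \ref{sec41} whose sum has centralizer $\s^\Gamma$.
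\end{lem}

\begin{prf}
A generator of $\ZZ/k\ZZ$ multiplies $\lambda$ by $\zeta^h$. This has order $k$, because $k$ is prime to $h$. So $\fL^\Gamma$ is the loop algebra of a $\ZZ/k\ZZ$-grading of $\fk$.

The eigenvalues of $\mathsf d$ on $\fL^\Gamma$ are multiples of $l=k/r$. Evaluation at $\lambda=1$ identifies the eigenspace of eigenvalue $lj$ with
\[\{X\in\fk\mid e^{2\pi i\ad\rho/h}X=e^{2\pi i\,lj/h}X\},\]
with the extra condition $\varsigma X=(-1)^jX$ if $r=2$. Now $l$ is prime to $h$, and $h$ is odd if $r=2$. So these spaces form a $\ZZ/rh\ZZ$-grading of $\fk$. Its automorphism has order $rh$, is inner exactly when $r=1$, and has an abelian fixed subalgebra.

By \cite[Sections 8.5 and 8.6]{Kac}, its Kac coordinates $s_i'$ are all positive and satisfy $\sum a_is_i'=h$, where $a_i$ are the labels of the affine diagram named in the lemma. In each case $\sum a_i=h$. Hence all $s_i'=1$, and $\mathsf d/l$ defines the principal gradation of $\fL^\Gamma$.

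The Chevalley generators are eigenvectors of $\ad\rho$, so they are homogeneous in $\lambda$. Their degrees in $\lambda$ are non-negative because their $\mathsf d$-degrees are positive.

The element $\Lambda_l$ is $\Gamma$-invariant. It is regular semisimple, since it corresponds to an eigenvector of the Coxeter element whose eigenvalue is a primitive $h$-th root of unity. It is a linear combination of the Chevalley generators. No coefficient vanishes, since otherwise it would be nilpotent. After rescaling the generators, $\Lambda_l$ is their sum, and by regularity its centralizer is $\s^\Gamma$.
\end{prf}

\noindent\textbf{Proof of Theorem \ref{main2}:}\ \
Each $\gamma\in\Gamma$ preserves $\fL_+$ and $\fL_-$. It multiplies each of $\p_\lambda$, $\rho/\lambda$ and $\Lambda$ by $\zeta^{-h}$. So it preserves equation \eqref{string}, and by uniqueness it fixes $\Theta_0$.

Restrict the times to those with $\sum t_j\Lambda_j\in\s^\Gamma$. Then $\Theta(t)$ and $\gamma\Theta(t)$ satisfy the same equations \eqref{dress}, with the same initial value. Hence $V(t)\in\fL_-^\Gamma$. By Lemma \ref{fixed}, the restricted equations \eqref{dress} are the Drinfeld-Sokolov hierarchy of $\fL^\Gamma$, and the restricted equations \eqref{tau} define its tau function. By Theorem \ref{main1}, this tau function is the restriction of $\Dcal_\Omega$ to $H[z]^\Gamma$. \hfill$\Box$
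\medskip

The twisted solution satisfies no constraint beyond the hierarchy, in the following sense.

\begin{pro}\label{generic}
If $r=2$, the coefficients of $V(t)$ in a homogeneous basis of $\fL^\Gamma_-$ are algebraically independent functions of the invariant times.
\end{pro}

\begin{prf}
We show that their differentials at $t=0$ are linearly independent. Suppose not. By \eqref{dress} there is a nonzero $\Gamma$-invariant $X\in\lambda\g[\lambda]$ such that
\[\res\lambda^{-1}(X\mid\Theta_0\Lambda_j\Theta_0^{-1})=0\]
for all invariant $\Lambda_j$ with $j>0$. For the other $\Lambda_j$ this holds by $\Gamma$-invariance. Let $\varpi(X)$ be the orthogonal projection of $\Theta_0^{-1}X\Theta_0$ to $\s$. It has no terms of negative principal degree, so it is a polynomial in $\lambda$.

Hence the $\CC(\lambda)$-space $N=\{Y\in\g(\lambda)\mid\varpi(Y)\in\g(\lambda)\}$ is nonzero. By \eqref{string}, both $N$ and the kernel of $\varpi$ in $\g(\lambda)$ are stable under the connection $\p_\lambda+\kappa\ad\Lambda$. This is the adjoint connection of the Airy equation $y^{(h)}=\mathrm{const}\cdot\lambda y$. For odd $h$ the differential Galois group of that equation is $SL_h$ \cite[Section 4.2]{Katz}, so the connection is irreducible.

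Therefore $N=\g(\lambda)$. Since $\dim\g>h-1$, the kernel of $\varpi$ is then nonzero, so it is all of $\g(\lambda)$. But $\varpi(\Lambda)$ has leading term $\Lambda$, a contradiction.
\end{prf}

\section{Examples}\label{sec5}

\subsection{Rank two}

The known theories give a check of \eqref{J}. The last two columns of the table are the coefficients of $p^3+q^3$ and of $pq(p+q)$ in that formula.
\[\begin{array}{lcccc}
\g&\nu&(p,q)&p^3+q^3&pq(p+q)\\[3pt]
A_2&1/6&(1,1)&-350/3&350/3\\
B_2&1/4&(1,2)&-70&105\\
G_2&1/3&(1,3)&-41&287/3
\end{array}\]
In each row \eqref{quad} holds and $J=0$. For $I_2(8)$, the constraint in genus two is solved by $p/q=2\pm\sqrt3$, and these weights are excluded only by the constraint in genus three.

\subsection{The $A_2^{(2)}$ Drinfeld-Sokolov hierarchy}

Let $\Omega$ be Witten's $3$-spin theory, with basis $\one,\phi_2$, and let $\Gamma=\ZZ/8\ZZ$. The invariant times are $t_4,t_{20},t_{28},\dots$. They correspond to the insertions $\one\psi,\ \phi_2\psi^6,\ \one\psi^9,\dots$.

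The Chevalley generators of $\fL^\Gamma$ are $\lambda(E_{1,2}+E_{2,3})$ and $\lambda^2E_{3,1}$, so both vertices are marked. With $x=t_4$, the Lax operator is $\Lcal=\p_x+\lambda\Lambda-v\rho$ for a scalar function $v$. For the trace form, \eqref{tau} gives
\[\p_x^2\log\tau=-\tfrac23\,(v_x+2v^2).\]
Up to a constant factor, the $t_{20}$-flow is the Fordy-Gibbons equation \cite{FG}
\[v_t=\bigl(v_{xxxx}-5v_xv_{xx}-5vv_x^2-5v^2v_{xx}+v^5\bigr)_x .\]
The functions $v_x-v^2$ and $-2v_x-v^2$ solve the Sawada-Kotera and the Kaup-Kupershmidt equations. The spatial variable is the dilaton time. The time $t_1$ of the string equation is not $\Gamma$-invariant, which is why a hierarchy without a string equation can occur.

\subsection{The hypotheses}

Let $H=\CC[\phi]/(\phi^2)$, with $\eta(\one,\phi)=1$ and $\eta(\one,\one)=0$. Give $\phi$ any rational degree $\hat c\in(0,1)$. The topological field theory of $H$ satisfies conditions 1 and 2 of Definition \ref{simple}, and $\Omega_{1,1}(\one)=2$. Its Frobenius manifold is nowhere semisimple, so the conclusion of Theorem \ref{main1}(A) fails. Thus condition 3 cannot be dropped.

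The FJRW-theory of $x^3+y^3+z^3$ with its maximal group has $\hat c=1$ and satisfies conditions 1 and 3. Its state space has an element of degree $1$, so it is not that of any $\Omega^\g$. Thus the bound in condition 2 is sharp.

\end{document}
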